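# THE EXACTLY SOLVABLE SITE WEIGHTS OF PLANAR DIRECTED POLYMERS, LAST PASSAGE PERCOLATION AND QUEUES IN SERIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a directed polymer on the square lattice with independent and identically distributed site weights. We determine all random rows of weights whose transfer operator commutes in distribution with that of a row of the polymer. A nontrivial one exists only for inverse gamma weights. These are also the only weights for which a random walk is stationary, along rows or along diagonals. We solve the commutation problem for last passage percolation as well, where only exponential and geometric weights remain. No moment or regularity condition is imposed. An application gives the converse of Weber's theorem on interchangeable queues.

**Keywords:** directed polymer, last passage percolation, commuting transfer operators, stationary measure, queues in series, characterization of distributions

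## 1. Introduction.

The directed polymer is the standard model of a path in a disordered medium. Given positive weights $W_{i,j}$ on the square lattice, its partition functions obey
$$Z_{i,j}=W_{i,j}\,(Z_{i-1,j}+Z_{i,j-1}).\tag{1.1}$$
At zero temperature the model becomes last passage percolation, with real weights and the recursion
$$D_{i,j}=W_{i,j}+\max(D_{i-1,j},D_{i,j-1}).\tag{1.2}$$
The latter also describes queues in series. If $W_{i,j}$ is the service time of customer $i$ at station $j$, then $D_{i,j}$ is the time at which that customer leaves that station.

For independent and identically distributed (i.i.d.) weights, three families of distributions are known to make these models exactly solvable. They are the geometric and the exponential for (1.2), see Johansson (2000), and the inverse gamma for (1.1), which gives the log-gamma polymer of Seppäläinen (2012). One would like to know whether this list is complete. The question becomes precise once one names the property responsible for solvability, and two such properties underlie the theory.

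The first is that the transfer operators of different rows commute. Weber (1979) discovered that two exponential stations in series can be interchanged without affecting the distribution of the departure process, whatever the arrivals. Other proofs are due to Anantharam (1987) and Tsoucas and Walrand (1987), and Weber (1992) covers geometric service times. For constant service times, see Friedman (1965) and Tembe and Wolff (1974). For the log-gamma polymer, the same property appears as the symmetry in the row parameters of the formulas of Corwin, O'Connell, Seppäläinen and Zygouras (2014). Petrov (2021), Dauvergne (2022) and Bates, Emrah, Martin, Seppäläinen and Sorensen (2026) extend and apply these invariances. All these works give sufficient conditions. We know of no converse, even for Weber's original theorem.

The second property is that the recursion preserves a random walk. Here partial converses exist. Using the characterization of the gamma distribution by Lukacs (1955), Seppäläinen (2012, Lemma 3.2) shows that only inverse gamma weights have the Burke property. Chaumont and Noack (2018) extend this to a class of edge weights; see also Croydon and Sasada (2022). These results take as a hypothesis that the horizontal and vertical ratios of partition functions meeting at a site are independent. They do not say what follows if one knows only that $\log Z$ is a random walk along each row, or along each diagonal.

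A different approach is that of Thiery and Le Doussal (2015), who ask when the moments of the partition function can be computed by the coordinate Bethe ansatz. As they point out, their argument does not cover weights without a second moment. Chaumont and Noack observed that the two classifications lead to the same models, and proposed to study the link between these notions of integrability. Both papers allow weights on edges, whereas we consider only weights on sites.

## 2. Characterizations.

Our purpose is to show that the known list is complete: for commutation at both temperatures, and for stationarity of a random walk in the polymer.

A *row* is a random sequence $X=(X_n)_{n\in\mathbb Z}$, with positive entries for the polymer and real entries at zero temperature. An *input* is a nonrandom finite sequence $z=(z_m,\dots,z_N)$, positive or real accordingly. Solving (1.1) or (1.2) along one row gives the transfer operator
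$$(T_Xz)_n=\sum_{m\le k\le n}z_kX_k\cdots X_n\qquad\text{or}\qquad (T_Xz)_n=\max_{m\le k\le n}(z_k+X_k+\cdots+X_n).$$

**Definition.** *Two independent rows $X$ and $Y$ commute if, for every input $z$, the vectors $T_YT_Xz$ and $T_XT_Yz$ have the same distribution.*

In other words, the two Markov kernels commute. We write $\mathrm{Ga}(\alpha,r)$ for the gamma distribution with Laplace transform $(1+\lambda/r)^{-\alpha}$. In our first result nothing is assumed about $Y$. Its entries may be dependent and need not have the same distribution.

**Theorem 1.** *For the polymer, let $X$ be a row with i.i.d. nonconstant entries, and let $Y$ be any row independent of $X$.*

*(i) If $1/X_0$ does not have a gamma distribution, then $Y$ commutes with $X$ if and only if it has the same distribution as $X$.*

*(ii) If $1/X_0$ has distribution $\mathrm{Ga}(\alpha,r)$, then $Y$ commutes with $X$ if and only if, conditionally on some positive random variable $\beta$, the $1/Y_n$ are i.i.d. with distribution $\mathrm{Ga}(\beta,r)$.*

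The proof also shows that the additive parameters of the inhomogeneous log-gamma polymer are forced.

**Corollary 1.** *For the polymer, let $X$ and $Y$ be independent rows with different distributions, each with independent nonconstant entries. They commute if and only if there are $r$, $\beta$ and $(\alpha_n)$ such that $1/X_n$ has distribution $\mathrm{Ga}(\alpha_n,r)$ and $1/Y_n$ has distribution $\mathrm{Ga}(\alpha_n+\beta,r)$ for every $n$.*

We turn to stationarity. Let $(Z_n)_{n\in\mathbb Z}$ be positive, with $Z_0=1$ and i.i.d. ratios $I_n=Z_n/Z_{n-1}$. Recursion (1.1), read from one row to the next, produces
$$Z'_n=\sum_{k\le n}Z_kX_k\cdots X_n.\tag{2.1}$$
Read from one diagonal to the next, it produces
$$Z'_n=X_n(Z_n+Z_{n+1}).\tag{2.2}$$
When we use (2.1), the series is assumed to converge almost surely.

**Theorem 2.** *Let $X$ be a row with i.i.d. nonconstant entries, independent of $Z$, and define $Z'$ by (2.1) or by (2.2). The following are equivalent.*

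*(i) The sequence $(Z'_n/Z'_{n-1})$ has the same distribution as $(I_n)$.*

*(ii) The two ratios $Z'_0/Z'_{-1}$ and $Z'_1/Z'_0$ are independent.*

*(iii) For some positive $\theta,\eta,r$, the distribution of $1/X_0$ is $\mathrm{Ga}(\theta+\eta,r)$. Moreover, $1/I_0$ has distribution $\mathrm{Ga}(\theta,r)$ in case (2.1), and $1/(1+I_0)$ has distribution $\mathrm{Beta}(\theta,\eta)$ in case (2.2).*

**Remark.** By Theorems 1 and 2, a polymer with i.i.d. site weights has a stationary random walk exactly when its transfer operator belongs to a nontrivial commuting family. For site weights this gives a link of the kind sought by Chaumont and Noack, with commutation in place of the Bethe ansatz.

To state the result at zero temperature, we call geometric a distribution with masses $(1-p)p^j$, $j\ge0$, where $0<p<1$.

**Definition.** *Let $F$ be a nondegenerate distribution on the real line, with left endpoint $c\ge-\infty$. The class $\mathcal C(F)$ consists of:*

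- *$F$ itself and the point masses at the real numbers $y\le c$;*
- *if $F$ is the distribution of $c+E$ with $E$ exponential, all distributions of that form with the same $c$;*
- *if $F$ is the distribution of $c+hE$ with $h>0$ and $E$ geometric, all distributions of that form with the same $c$ and $h$.*

**Theorem 3.** *At zero temperature, let $X$ be a row with i.i.d. entries of nondegenerate distribution $F$, and let $Y$ be any row independent of $X$. Then $Y$ commutes with $X$ if and only if it is a mixture of i.i.d. sequences with marginal distributions in $\mathcal C(F)$.*

For instance, a Gaussian row commutes only with a copy of itself.

**Remark.** The sufficiency parts of these results are known from the works cited in Section 1, up to taking mixtures. We include short proofs for completeness. Our contribution is necessity.

**Remark.** The shift invariance of Borodin, Gorin and Wheeler (2022) and Dauvergne (2022) singles out the same distributions, for a simpler reason. Take a $2\times2$ box of i.i.d. nonconstant weights, with bottom row $X_1,X_2$ and top row $Y_1,Y_2$. Consider the passage times of the bottom row, the top row, the whole box and one column. Shift invariance asserts that their joint distribution does not depend on which column is chosen.

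The first three passage times determine $Y_1\wedge X_2$. Subtracting the bottom row from the column shows that $(Y_1\wedge X_2,Y_1-X_2)$ is distributed as $(Y_1\wedge X_2,Y_2-X_1)$. Thus the minimum and the difference of two weights are independent. By Crawford (1966), the weights are exponential or geometric up to location and scale. For the polymer, the same argument makes the sum and the ratio of two inverse weights independent, and these are gamma by Lukacs (1955).

**Application.** Consider two single-server stations in series, initially empty, with unlimited waiting room and service in order of arrival. All service times are independent, with distribution $F$ at one station and $G$ at the other. The stations are *interchangeable* if, for every sequence of arrival times, the distribution of the departure times from the system does not depend on their order.

With nonnegative weights, replacing an input by its running maximum does not change $T_Xz$. Hence interchangeability is the same as commutation, and Theorem 3 gives the converse of Weber's theorem.

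**Corollary 2.** *Two stations with different service distributions are interchangeable if and only if one of the following holds.*

*(a) One service time is constant and almost surely at most the other.*

*(b) Both are of the form $c+E$ with $E$ exponential, for the same $c$.*

*(c) Both are of the form $c+hE$ with $E$ geometric, for the same $c$ and $h$.*

We will see that in every other case the order can be detected with three customers, while two do not always suffice.

## 3. Proof of the theorems.

We use the following consequence of the reflection principle. A function which is continuous on a closed half-plane, analytic inside, and zero on an interval of the boundary, is identically zero. In particular, a finite signed measure carried by a half-line is zero if its Fourier transform vanishes near the origin. We call this the *half-line principle*.

We first extract from commutation an identity which does not involve the input. Relabel the sites so that the input starts at $1$, and set $u=T_Xz$ and $w=T_Yu$.

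For the polymer, put
$$x_n=1/X_n,\qquad y_n=1/Y_n,\qquad P_n=x_ny_n,\qquad Q_n=y_n+x_{n+1}.$$
With $u_0=w_0=0$, we have $x_nu_n=u_{n-1}+z_n$ and $y_nw_n=w_{n-1}+u_n$. Hence $w_1=z_1/P_1$ and, for $n\ge2$,
$$w_n=\frac{z_n+V_n}{P_n},\qquad V_n=x_nw_{n-1}+u_{n-1}=Q_{n-1}w_{n-1}-w_{n-2}.\tag{3.1}$$
This is the description of a row by a bidiagonal matrix used by Noumi and Yamada (2004).

At zero temperature, put
$$P_n=X_n+Y_n,\qquad Q_n=Y_n\wedge X_{n+1},$$
and $w_0=-\infty$. Then $w_1=z_1+P_1$ and, for $n\ge2$,
$$w_n=P_n+(z_n\vee V_n),\qquad V_n=u_{n-1}\vee(w_{n-1}-X_n),\qquad V_n\vee w_{n-2}=w_{n-1}-Q_{n-1}.\tag{3.2}$$
The last equality follows from $u_{n-1}\vee w_{n-2}=w_{n-1}-Y_{n-1}$.

Call a function of $(X,Y)$ *balanced* if its distribution does not change when $X$ and $Y$ are exchanged.

**Lemma 1.** *At either temperature, suppose that $X$ and $Y$ commute. For every $k\ge1$ and every input $(z_1,\dots,z_k)$, both*
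$$\bigl(w_1,\dots,w_k,(P_{j+1},Q_j)_{j\ge k}\bigr)\qquad\text{and}\qquad(w_1,\dots,w_k,V_{k+1})$$
*are balanced. In particular, $(P_j,Q_j)_{j\ge1}$ is balanced.*

**Proof.** Fix $N$ and let $\Xi_k=\bigl(w_1,\dots,w_k,(P_{j+1},Q_j)_{k\le j<N}\bigr)$. By hypothesis, $\Xi_N$ is balanced for every input. Suppose that the same is true of $\Xi_k$ for some $k\ge2$, and let $\Xi$ be $\Xi_k$ with $w_k$ removed. The triple $(\Xi,P_k,V_k)$ does not depend on $z_k$. We show that it is balanced.

Fix $z_1,\dots,z_{k-1}$, a bounded measurable function $\psi$ and a real $t\ne0$. For the polymer, let $\sigma(dv)$ be the difference between the complex measure $E\bigl(\psi(\Xi)P_k^{it};V_k\in dv\bigr)$ and its counterpart with the rows exchanged. Comparing the two values of $E\psi(\Xi)w_k^{-it}$ gives
$$\int(a+v)^{-it}\,\sigma(dv)=0,\qquad a>0.$$
Differentiating in $a$, we obtain
$$0=\Gamma(1+it)\int(a+v)^{-1-it}\sigma(dv)=\int_0^\infty e^{-a\lambda}\lambda^{it}\int e^{-\lambda v}\sigma(dv)\,d\lambda .$$
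Uniqueness of the Laplace transform, used twice, shows that $\sigma=0$.

At zero temperature, define $\sigma$ with $e^{itP_k}$ in place of $P_k^{it}$. Then $\int e^{it(a\vee v)}\sigma(dv)=0$ for every real $a$. The derivative in $a$ is almost everywhere $ite^{ita}\sigma(-\infty,a]$, so again $\sigma=0$.

In both cases the conclusion extends to $t=0$ by continuity. Thus $(\Xi,P_k,V_k)$ is balanced. By (3.1) or (3.2), $Q_{k-1}$ is a function of $V_k$, $w_{k-1}$ and $w_{k-2}$, so $\Xi_{k-1}$ is balanced. Downward induction proves the first two assertions, since $N$ is arbitrary. The last one is the case $k=1$, because $w_1$ determines $P_1$. ∎

**Proof of Theorem 1.** The proof has four steps. In the first three we assume that $X$ and $Y$ commute.

*Step 1. Differential equations.* Define
$$\varphi(\lambda)=Ee^{-\lambda x_0},\qquad \Phi_n(\lambda_1,\dots,\lambda_n)=Ee^{-\lambda_1y_1-\cdots-\lambda_ny_n}.$$
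Exchanging the rows replaces $Q_j$ by $x_j+y_{j+1}$. We equate the two values of $E\exp(-\sum_{j\le n}\lambda_jQ_j)$ and cancel $\prod_j\varphi(\lambda_j)$. This shows that $(y_1,\dots,y_n)$ is distributed as $(y_2,\dots,y_{n+1})$. The first site being arbitrary, $y$ is stationary.

Now let all $\lambda_j$ be positive, let $2\le k\le n$, and let $m$ be $1$ or $2$. Consider
$$E\Bigl(P_k^m\exp\bigl(-\textstyle\sum_{j\le n}\lambda_jQ_j\bigr)\Bigr).$$
This is finite without any moment condition, because both $x_k$ and $y_k$ occur in the exponential. In the original order, $x_k$ is multiplied by $\lambda_{k-1}$ and $y_k$ by $\lambda_k$. In the other order these coefficients are exchanged. Lemma 1 and stationarity therefore give
$$\frac{\varphi^{(m)}(\lambda_{k-1})}{\varphi(\lambda_{k-1})}\,\partial_k^m\Phi_n=\frac{\varphi^{(m)}(\lambda_k)}{\varphi(\lambda_k)}\,\partial_{k-1}^m\Phi_n.\tag{3.3}$$

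*Step 2. Solving the equations.* The function $\ell=-\log\varphi$ is an analytic bijection of $(0,\infty)$ onto itself, with $\ell'>0$. Moreover $\ell''<0$, since $x_0$ is nonconstant. For $m=1$, equation (3.3) says that, in the variables $\ell(\lambda_j)$, all first partial derivatives of $\Phi_n$ are equal. Hence
$$\Phi_n(\lambda_1,\dots,\lambda_n)=H\bigl(\ell(\lambda_1)+\cdots+\ell(\lambda_n)\bigr).\tag{3.4}$$
Letting all but one variable tend to $0$ shows that $H=\Phi_1\circ\ell^{-1}$. In particular, $H$ does not depend on $n$, is analytic on $(0,\infty)$, and satisfies $H(0+)=1$ and $H(\infty)=0$.

Put $\kappa=\ell''/\ell'^2$, so that $\varphi''/\varphi=\ell'^2(1-\kappa)$. For $m=n=2$, equation (3.3) becomes
$$\bigl(1-\kappa(\lambda_1)\bigr)\bigl(H''+\kappa(\lambda_2)H'\bigr)=\bigl(1-\kappa(\lambda_2)\bigr)\bigl(H''+\kappa(\lambda_1)H'\bigr),$$
where $H'$ and $H''$ are evaluated at $\ell(\lambda_1)+\ell(\lambda_2)$. Equivalently,
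$$\bigl(\kappa(\lambda_2)-\kappa(\lambda_1)\bigr)\,(H''+H')\bigl(\ell(\lambda_1)+\ell(\lambda_2)\bigr)=0.$$

If $\kappa$ is not constant, then $H''+H'$ vanishes on an interval, hence everywhere. The boundary values force $H(s)=e^{-s}$, and (3.4) shows that $Y$ is distributed as $X$.

If $\kappa$ is constant, write it as $-1/\alpha$ with $\alpha>0$. Then $(1/\ell')'=1/\alpha$, so that $\ell'(\lambda)=\alpha/(\lambda+r)$. Since $\ell(0+)=0$, we have $r>0$, and $x_0$ has distribution $\mathrm{Ga}(\alpha,r)$. This proves necessity in (i).

*Step 3. The gamma case.* By (3.4), the sequence $y$ is exchangeable. We use a second moment argument of the kind found in Kingman (1972). By de Finetti's theorem, $y$ is conditionally i.i.d., with some random Laplace transform $\Lambda$. Put $K=\Lambda\circ\ell^{-1}$. Then $E\prod_jK(s_j)=H(\sum_js_j)$, and expanding the square gives
$$E\bigl(K(s)K(t)-K(s+t)\bigr)^2=0.$$
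By continuity, $K(s)=e^{-\Theta s}$ for some positive random variable $\Theta$. Thus $\Lambda=\varphi^\Theta$, which is the Laplace transform of $\mathrm{Ga}(\alpha\Theta,r)$.

*Step 4. Sufficiency.* Two rows with the same distribution clearly commute. Suppose that the $x_n$ and $y_n$ are all independent and gamma, with shapes $\alpha_n$ and $\beta_n$ and a common rate, which we may take to be $1$. For purely imaginary $s_n$, and with $\lambda_0=\lambda_N=0$,
$$E\prod_{n=1}^NP_n^{s_n}e^{-\lambda_nQ_n}=\prod_{n=1}^N\frac{\Gamma(\alpha_n+s_n)\Gamma(\beta_n+s_n)}{\Gamma(\alpha_n)\Gamma(\beta_n)}(1+\lambda_{n-1})^{-\alpha_n-s_n}(1+\lambda_n)^{-\beta_n-s_n}.$$
This is symmetric in the two rows when $\beta_n-\alpha_n$ does not depend on $n$. By (3.1), the rows then commute. Conditioning on $\beta$ gives sufficiency in (ii). ∎

**Proof of Corollary 1.** Sufficiency is Step 4 above. For necessity, let $\varphi_n$ and $\psi_n$ be the Laplace transforms of $x_n$ and $y_n$. Since $Q_n$ is balanced, $R=\psi_n/\varphi_n$ does not depend on $n$. It is not identically $1$, because the rows have different distributions.

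Comparing the two values of $E(P_n^me^{-\lambda_1Q_{n-1}-\lambda_2Q_n})$ gives
$$R(\lambda_1)\varphi_n^{(m)}(\lambda_1)\psi_n^{(m)}(\lambda_2)=R(\lambda_2)\varphi_n^{(m)}(\lambda_2)\psi_n^{(m)}(\lambda_1).$$
This is (3.3) for $\varphi=\varphi_n$ and $\Phi_2(\lambda_1,\lambda_2)=\psi_n(\lambda_1)\psi_n(\lambda_2)$. By Step 2, $\varphi_n$ is the Laplace transform of some $\mathrm{Ga}(\alpha_n,r_n)$. By (3.4), $H$ is multiplicative, so $\psi_n$ is a power of $\varphi_n$. Hence $R(\lambda)$ is a nonzero power of $1+\lambda/r_n$, and neither that power nor $r_n$ can depend on $n$. ∎

Theorem 2 requires a local form of Lukacs's theorem. Without moment conditions, characteristic functions may vanish on intervals, so independent factors can be cancelled only near the origin. The half-line principle recovers the missing information.

**Lemma 2.** *Let $x>0$ and $0<\xi<1$ be independent, with $x$ nonconstant. Suppose that*
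$$E\bigl((x\xi)^s(x(1-\xi))^t\bigr)=E(x\xi)^s\,E\bigl(x(1-\xi)\bigr)^t$$
*for all purely imaginary $s,t$ near $0$. Then, for some positive $\theta,\eta,r$, the distribution of $\xi$ is $\mathrm{Beta}(\theta,\eta)$ and that of $x$ is $\mathrm{Ga}(\theta+\eta,r)$.*

**Proof.** Put $M(s)=Ex^s$ and $B(s,t)=E\xi^s(1-\xi)^t$. For small imaginary arguments, the hypothesis reads
$$K(s,t):=\frac{B(s,0)B(0,t)}{B(s,t)}=\frac{M(s+t)}{M(s)M(t)}.\tag{3.5}$$
Consequently,
$$K(s,t)K(s+t,v)=K(t,v)K(s,t+v).\tag{3.6}$$
After clearing denominators, (3.6) is an equality between two products of values of $B$. Since $\xi$ and $1-\xi$ are bounded, each side is continuous when $s,t,v$ have nonnegative real parts, and analytic in each variable on the open right half-plane. We apply the half-line principle to one variable at a time. It follows that (3.6) holds at all nonnegative integers, where $B$ is positive.

Define $\mu_0=1$ and $\mu_{n+1}=\mu_nK(n,1)$. Taking $v=1$ in (3.6), induction on $n$ gives $K(m,n)=\mu_{m+n}/(\mu_m\mu_n)$. Thus
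$$B(m,n)=\frac{\mu_mB(m,0)\;\mu_nB(0,n)}{\mu_{m+n}}.$$
Hence there are positive sequences $(a_m)$, $(b_n)$ and $(c_n)$ such that
$$\frac{B(m+1,n)}{B(m,n)}=\frac{a_m}{c_{m+n}},\qquad\frac{B(m,n+1)}{B(m,n)}=\frac{b_n}{c_{m+n}}.$$

We now argue as in Johnson's characterization of the Pólya urn; see Zabell (1982). The two ratios add up to $1$, so $a_m+b_n=c_{m+n}$. It follows that $a_{m+1}-a_m=b_{n+1}-b_n$ is a constant $d$, which is nonnegative because all $a_m$ are positive. Therefore
$$\frac{E\xi^{m+1}}{E\xi^m}=\frac{a_0+md}{a_0+b_0+md}.$$

If $d=0$, then $\xi$ is constant and $K=1$. By (3.5), $|M|=1$ near the origin, so $x$ is constant, which is excluded. Hence $d>0$, and $\xi$ has the moments of $\mathrm{Beta}(\theta,\eta)$ with $\theta=a_0/d$ and $\eta=b_0/d$. Being bounded, it has that distribution.

Now (3.5) shows that $M(s)\Gamma(\theta+\eta)/\Gamma(\theta+\eta+s)$ turns sums into products near the origin. This function is continuous and takes conjugate values at $s$ and $-s$. It therefore equals $r^{-s}$ near the origin, for some $r>0$. So the characteristic function of $\log x$ agrees near $0$ with that of the logarithm of a $\mathrm{Ga}(\theta+\eta,r)$ variable. The latter is analytic at $0$. The two logarithms thus have the same moments, and these determine the distribution. ∎

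**Proof of Theorem 2.** Clearly (i) implies (ii). We treat the two recursions in turn.

*The diagonal recursion.* Put $\xi_n=Z_n/(Z_n+Z_{n+1})=1/(1+I_{n+1})$. The pairs $(x_n,\xi_n)$ are i.i.d., and
$$\frac{Z'_{n+1}}{Z'_n}=\frac{x_n(1-\xi_n)}{x_{n+1}\xi_{n+1}}.$$
Assume (ii), and write it in terms of imaginary moments. Near the origin we may cancel the independent factors $x_{-1}(1-\xi_{-1})$ and $x_1\xi_1$. What remains is the hypothesis of Lemma 2 for $(x_0,\xi_0)$, and (iii) follows. Conversely, under (iii), $x_n\xi_n$ and $x_n(1-\xi_n)$ are independent with distributions $\mathrm{Ga}(\theta,r)$ and $\mathrm{Ga}(\eta,r)$. This gives (i).

*The row recursion.* Put $\xi_n=Z'_{n-1}/(Z'_{n-1}+Z_n)$, which is a function of $(I_k)_{k\le n}$ and $(X_k)_{k<n}$. Since $Z'_n=X_n(Z'_{n-1}+Z_n)$,
$$\frac{Z'_{n-1}}{Z'_n}=x_n\xi_n,\qquad\frac{Z_n}{Z'_n}=x_n(1-\xi_n),\qquad\frac{1-\xi_{n+1}}{\xi_{n+1}}=I_{n+1}\,x_n(1-\xi_n).\tag{3.7}$$

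Assume (ii). The variable $x_1$ is independent of $(x_0\xi_0,\xi_1)$. Cancelling it gives
$$E\bigl((x_0\xi_0)^s\xi_1^t\bigr)=E(x_0\xi_0)^s\,E\xi_1^t$$
for all imaginary $s$ and all small imaginary $t$. Since $\xi_1<1$, the half-line principle extends this to all imaginary $t$. So $\xi_1$ is independent of $x_0\xi_0$.

By (3.7), $I_1x_0(1-\xi_0)$ is then independent of $x_0\xi_0$. As $I_1$ is independent of $(x_0,\xi_0)$, we may cancel it near the origin, and Lemma 2 applies to $(x_0,\xi_0)$. By stationarity, $\xi_1$ also has distribution $\mathrm{Beta}(\theta,\eta)$. The last identity in (3.7) now yields $EI_1^t=r^t\Gamma(\theta-t)/\Gamma(\theta)$ for imaginary $t$. This proves (iii).

Conversely, assume (iii); the argument is that of Seppäläinen (2012). Start the recursion at site $-m$ with an independent $\mathrm{Ga}(\eta,r)$ value of $Z_{-m}/Z'_{-m}$. By (3.7) and induction, each $\xi_n$ is $\mathrm{Beta}(\theta,\eta)$ and independent of the ratios of $Z'$ already produced. So the $Z'_{n-1}/Z'_n$ are i.i.d. with distribution $\mathrm{Ga}(\theta,r)$. Since (2.1) converges, the contribution of the starting value tends to $0$ in probability as $m$ tends to infinity. This gives (i). ∎

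We come to zero temperature. For a distribution $F$ bounded below, write $\overline F(\lambda)=F(\lambda,\infty)$ and
$$\pi^F_s(\lambda)=\frac{\int_{(\lambda,\infty)}e^{-st}F(dt)}{\int e^{-st}F(dt)},\qquad s\ge0.$$
If $0<\overline F(\lambda)<1$, then $\pi_s^F(\lambda)$ is strictly decreasing in $s$. Indeed, the integral of $e^{-s(t-\lambda)}$ over $t>\lambda$ decreases strictly, while that over $t\le\lambda$ does not decrease.

The *residual distribution* of $F$ at $\lambda$ is the distribution of $X-\lambda$ given $X>\lambda$, where $X$ has distribution $F$.

**Lemma 3.** *Let $F$ and $G$ be distinct, nondegenerate and bounded below. Suppose that*
$$\overline F(\lambda)\,\pi^G_s(\lambda)=\overline G(\lambda)\,\pi^F_s(\lambda),\qquad s\ge0,\ \lambda\in\mathbb R.\tag{3.8}$$
*Then they have the same left endpoint. If it is translated to $0$, and $f_0=F\{0\}$ and $g_0=G\{0\}$, one of the following holds.*

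*(a) Both distributions are exponential.*

*(b) On $(0,\infty)$ they have densities $f_0\alpha e^{-pt}$ and $g_0\beta e^{-qt}$, where $\alpha+p=\beta+q$.*

*(c) They are carried by the multiples of some $h>0$, with $F\{jh\}=f_0\alpha p^{j-1}$ and $G\{jh\}=g_0\beta q^{j-1}$ for $j\ge1$, where $0\le p,q<1$ and $\alpha-p=\beta-q$.*

**Proof.** *Step 1. Lack of memory.* Let $b\le\infty$ be the smaller of the two right endpoints. On $(-\infty,b)$, the function $\rho=\overline G/\overline F$ is positive, right continuous and locally of bounded variation. Let $X$ and $Y$ have distributions $F$ and $G$, and put $C(s)=Ee^{-sX}/Ee^{-sY}$. Then (3.8) reads
$$C(s)\,E(e^{-sY};Y>\lambda)=\rho(\lambda)\,E(e^{-sX};X>\lambda).$$
By the product rule for Stieltjes measures, on $(-\infty,b)$,
$$C(s)\,G(d\lambda)=\rho(\lambda-)F(d\lambda)-E(e^{-s(X-\lambda)};X>\lambda)\,d\rho(\lambda).\tag{3.9}$$
Subtracting the case $s=0$ gives
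$$\bigl(C(s)-1\bigr)G(d\lambda)=k_s(\lambda)\,d\rho(\lambda),\qquad k_s(\lambda)=E\bigl(1-e^{-s(X-\lambda)^+}\bigr).\tag{3.10}$$
For $s>0$, the function $k_s$ is continuous and positive on $(-\infty,b)$.

Suppose that $C(s)=1$ for some $s>0$. Then $\rho$ is constant, equal to $1$, and $F$ and $G$ agree on $(-\infty,b)$. They charge this interval, since one of them is nondegenerate with right endpoint $b$. So (3.9) gives $C=1$ everywhere, that is $F=G$, a contradiction.

Thus $C(s)\ne1$ for all $s>0$. By (3.10), $G$ and $d\rho$ have the same support in $(-\infty,b)$. By symmetry, so do $F$ and $d(1/\rho)$. Since $\rho$ and $1/\rho$ are locally constant at the same points, $F$ and $G$ have a common nonempty support $\Sigma$ in $(-\infty,b)$. We translate its minimum to $0$.

By (3.10) and continuity, $k_s(\lambda)/k_t(\lambda)$ does not depend on $\lambda\in\Sigma$. As $t$ tends to infinity, this ratio tends to one minus the Laplace transform at $s$ of the residual distribution. Hence $F$ has the same residual distribution at all points of $\Sigma$. By symmetry, so does $G$.

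*Step 2. The form of the distributions.* Suppose first that $\Sigma$ contains a positive point. Equality of the residual distributions at that point and at $0$ forces both right endpoints to be infinite. So $\Sigma$ is the whole support. The function $S(t)=\overline F(t)/\overline F(0)$ satisfies
$$S(\lambda+t)=S(\lambda)S(t),\qquad t\ge0,$$
for all $\lambda$ in $\Sigma$, hence for all finite sums of such points.

If $0$ is not isolated in $\Sigma$, these sums are dense in $[0,\infty)$, and $S$ is exponential by right continuity. Otherwise, let $h$ be the smallest positive point of $\Sigma$. Then $S(t)=S(h)^{\lfloor t/h\rfloor}$. The same alternative holds for $G$, with the same $h$.

Suppose next that $\Sigma=\{0\}$. Then $h=b$ is finite, and one of the distributions, say $F$, is carried by $\{0,h\}$. It has the form in (c) with $p=0$. With $\zeta=e^{-sh}$, identity (3.8) at $\lambda=0$ gives
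$$\frac{E(e^{-sY};Y>0)}{g_0}=\frac{\pi_s^G(0)}{1-\pi_s^G(0)}=\frac{\rho(0)\alpha\zeta}{1-(\rho(0)-1)\alpha\zeta}.$$
Expanding for large $s$ shows that $G$ has the form in (c). Here $0\le q<1$, because $G$ is a probability measure.

*Step 3. The parameters.* By (3.8), $\pi^G_s(0)/\pi^F_s(0)$ does not depend on $s$. In the exponential case this shows that $f_0$ and $g_0$ are both zero, which is (a), or both positive. If both are positive, then $\pi_s^F(0)=\alpha/(s+p+\alpha)$, and similarly for $G$, which gives the relation in (b). In the lattice case, $\pi_s^F(0)=\alpha\zeta/(1+(\alpha-p)\zeta)$, which gives the relation in (c). ∎

**Proof of Theorem 3.** The proof has six steps. In the first five we assume that $X$ and $Y$ commute.

*Step 1. A truncated identity.* Let $b\le\infty$ be the right endpoint of $F$. Take a real $\tau$ so small that the distribution $F_\tau$ of $X_0$ given $X_0>\tau$ is nondegenerate. Write $\pi_s=\pi_s^{F_\tau}$ and $f(s,\lambda)=E(e^{-sX_0};X_0>\lambda)$.

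Let $\lambda_1,\dots,\lambda_n\ge\tau$, let $s_2,\dots,s_n\ge0$, and set $s_1=s_{n+1}=0$. We apply Lemma 1 to the expectation of $e^{-\sum s_jP_j}$ on the event where $Q_j>\lambda_j$ for $1\le j\le n$. This gives
$$\begin{aligned}&E\bigl(e^{-\sum s_jY_j};\,Y_j>\lambda_j,\ 1\le j\le n\bigr)\prod_{j=1}^nf(s_{j+1},\lambda_j)\\&\qquad=E\bigl(e^{-\sum s_jY_j};\,Y_{j+1}>\lambda_j,\ 1\le j\le n\bigr)\prod_{j=1}^nf(s_j,\lambda_j).\end{aligned}$$
When all $\lambda_j$ equal $\tau$, the two products agree. So $(Y_2,\dots,Y_n)$ has the same subprobability distribution $\nu_\tau$ on the event $\{Y_1,\dots,Y_n>\tau\}$ as on the event $\{Y_2,\dots,Y_{n+1}>\tau\}$.

Fix $k$ with $2\le k<n$, and fix the $s_j$ with $j\ne k,k+1$. Weight $\nu_\tau$ by the exponential factors of those coordinates, and let $\nu(du,dv)$ be its marginal in coordinates $k$ and $k+1$. Take $s_k=s$ and $s_{k+1}=t$, and raise $\lambda_k$ alone from $\tau$ to $\lambda$. We obtain
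$$\pi_t(\lambda)\int_{u>\lambda}e^{-su-tv}d\nu=\pi_s(\lambda)\int_{v>\lambda}e^{-su-tv}d\nu,\qquad\lambda\ge\tau.\tag{3.11}$$

*Step 2. The row $Y$ is exchangeable.* The reflection of $\nu$ in the diagonal also satisfies (3.11). So does the difference $\sigma$ between $\nu$ and its reflection. For $s=t$, identity (3.11) for $\nu$ gives
$$\int_{u>\lambda}e^{-s(u+v)}d\sigma=0,\qquad\tau\le\lambda<b.$$
Passing to the coordinates $(u,u+v)$, we see that $\sigma$ vanishes on $\{u<b\}$. By antisymmetry, it also vanishes on $\{v<b\}$.

Choose $\lambda$ with $0<\overline F_\tau(\lambda)<1$. Identity (3.11) for $\sigma$ becomes
$$\bigl(\pi_t(\lambda)-\pi_s(\lambda)\bigr)\int e^{-su-tv}d\sigma=0.$$
The first factor is nonzero for $s\ne t$, so $\sigma=0$. Since the other $s_j$ are arbitrary, $\nu_\tau$ is invariant under adjacent transpositions. Letting $\tau$ tend to $-\infty$ shows that $(Y_2,\dots,Y_n)$ is exchangeable. The first site and $n$ being arbitrary, so is $Y$.

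*Step 3. Reduction to i.i.d. rows.* By de Finetti's theorem, $Y$ is i.i.d. conditionally on its limiting empirical distribution $G$. In either order of the rows, the empirical distributions of $(P_j)$ and $(Q_j)$ converge almost surely to $F\star G$ and to the distribution with tail $\overline F\,\overline G$.

These two limits determine $G$. Indeed, the second determines $G$ on $(-\infty,b)$. If $b$ is finite, two candidates differ by a measure on $[b,\infty)$ whose convolution with $F$ is zero. The Fourier transform of that measure vanishes near the origin, so the measure is zero by the half-line principle.

An injective Borel map between Polish spaces has a Borel inverse on its range. Hence $G$ is the same measurable function of $(P_{j+1},Q_j)_{j\ge k}$ in both orders. By Lemma 1, $(w_1,\dots,w_k,G)$ is balanced. We condition on $G$, first for rational inputs and then for all inputs by continuity. For almost every value of $G$, an i.i.d. row with distribution $G$ commutes with $X$.

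We may thus assume that $G$ is nonrandom and different from $F$. We must show that it belongs to $\mathcal C(F)$.

*Step 4. Removing the truncation.* For $\tau$ small enough, $F_\tau\ne G_\tau$. Moreover, (3.11) with $t=0$ is (3.8) for $F_\tau$ and $G_\tau$.

If $G$ is the point mass at $y$, this identity says that $\pi_s(\lambda)$ does not depend on $s$ when $\lambda<y$. Since $F_\tau$ is nondegenerate, it has no mass below $y$. Letting $\tau$ tend to $-\infty$ gives $y\le c$.

Otherwise Lemma 3 applies for all small $\tau$. Each distribution listed there has the same residual distribution at all points of its support below the right endpoint. So $F$ and $G$ have this property too. This is impossible for a distribution unbounded below, whose residual distributions escape to infinity as $\lambda$ tends to $-\infty$. Thus $F$ and $G$ are bounded below, and are themselves described by Lemma 3.

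Subtracting $c$ from all the weights of both rows preserves commutation. It amounts to replacing $z_k$ by $z_k+kc$ and then subtracting $(n+2)c$ from $w_n$. We may therefore take $c=0$. In case (a) of Lemma 3 there is nothing left to prove.

*Step 5. The third customer.* Consider cases (b) and (c), where $f_0$ and $g_0$ are positive. Take $z_1=z_2=0$. By (3.2),
$$\{w_2=w_1,\ V_3<w_2\}=\{Y_2=0,\ X_2<Y_1,\ X_3>0\}.$$
By Lemma 1, the expectation of $e^{-sw_1}$ on this event is the same in both orders. That is,
$$g_0\overline F(0)\,Ee^{-sX_1}\,E(e^{-sY_1};Y_1>X_2)=f_0\overline G(0)\,Ee^{-sY_1}\,E(e^{-sX_1};X_1>Y_2).$$
Dividing by (3.8) at $\lambda=0$, we find
$$\frac{E(e^{-sY_1};Y_1>X_2)}{f_0\,E(e^{-sY_1};Y_1>0)}=\frac{E(e^{-sX_1};X_1>Y_2)}{g_0\,E(e^{-sX_1};X_1>0)}.\tag{3.12}$$

In case (b), the left side is $f_0^{-1}Ee^{-(s+q)X_2}=1+\alpha/(s+p+q)$. The right side is $1+\beta/(s+p+q)$. Hence $\alpha=\beta$, so $p=q$ and $F=G$. This case does not occur.

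In case (c), with $\zeta=e^{-sh}$, identity (3.12) reads
$$1+\frac{\alpha q\zeta}{1-pq\zeta}=1+\frac{\beta p\zeta}{1-pq\zeta}.$$
Write $\delta=\alpha-p=\beta-q$. Then $\delta(q-p)=0$. Since $p=q$ would give $F=G$, we have $\delta=0$, and both distributions are geometric on the multiples of $h$. This completes the proof of necessity.

*Step 6. Sufficiency.* It is enough to consider i.i.d. rows. If $Y$ is constant, equal to $y\le c$, both orders give $y+T_Xz$.

For geometric rows with parameters $p$ and $q$, we may take $c=0$ and $h=1$. We use the involution of Lascoux and Schützenberger (1981). Encode the weights by the word $1^{X_1}2^{Y_1}\cdots1^{X_N}2^{Y_N}$, divided into $N$ blocks. The quantity
$$\max_{k\le j\le n}(X_k+\cdots+X_j+Y_j+\cdots+Y_n)\tag{3.13}$$
is the length of the longest nondecreasing subsequence in blocks $k$ to $n$. Match each $2$ with a later $1$, as opening and closing parentheses, whenever possible. Then (3.13) is the number of letters in these blocks minus the number of matched pairs they contain.

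The unmatched letters form a word $1^a2^d$. Replacing it by $1^d2^a$ is an involution which keeps the matching, and hence the positions of all occurrences of $21$. So it keeps the form of the blocks and all the quantities (3.13), while exchanging the total numbers of ones and twos. A configuration has probability $(1-p)^N(1-q)^Np^{\#1}q^{\#2}$. Thus the joint distribution of the quantities (3.13) is symmetric in $p$ and $q$, and the rows commute. The exponential case follows by letting $h$ tend to $0$. ∎

**Proof of Corollary 2.** If both service times are constant, the stations commute by Step 6. Otherwise, apply Theorem 3, taking for $X$ a station with nonconstant service times. ∎

It remains to justify the comment following Corollary 2. For nonnegative i.i.d. rows no truncation is needed. Identity (3.8) follows directly from the expectation of $e^{-sP_1}$ on $\{Q_1>\lambda\}$, which requires Lemma 1 only for inputs of length two. Step 5 requires only inputs of length three. So three customers suffice.

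Conversely, (3.8) implies $\pi_t^F\pi_s^G=\pi_s^F\pi_t^G$ for all $s$ and $t$, so that $(P_1,P_2,Q_1)$ is balanced. Every pair in cases (b) and (c) of Lemma 3 satisfies (3.8), and therefore passes all tests with two customers. For example, let one service time be Bernoulli, and let the other be the sum of a Bernoulli variable with the same parameter and an independent geometric variable. The order of these two stations is first felt by the third customer.
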